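\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\phi}{\varphi}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sO}{\mathscr{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Hp}{H}

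\begin{document}

\title{Period, index and local indices for curves over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Period and index}

All curves are smooth, projective and geometrically integral, of genus $g\geq 1$ unless we say otherwise. The \emph{index} $I$ of a curve $C$ over a field $K$ is the least positive degree of a rational divisor. The \emph{period} $P$ is the least positive degree of a rational divisor class, that is, of a Galois-invariant element of $\Pic\overline{C}$. Always $P\mid I\mid 2g-2$. Lichtenbaum \cite[Theorem 8]{lic69} showed that in addition $I\mid 2P^2$, and that $I\mid P^2$ if $P$ or $(2g-2)/I$ is even. A triple $(g,P,I)$ satisfying all these conditions is called \emph{admissible}. Sharif proved a partial converse.

\begin{theorem}[\cite{sha15}]\label{sharif}
Every admissible triple with $4\nmid I$ is realized by a curve over some number field.
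\end{theorem}

A curve over a number field also has a period $P_v$ and an index $I_v$ over each completion. These appear alongside $P$ and $I$ when Brauer groups are compared with Shafarevich-Tate groups \cite{GA03}. In this paper we determine which values the global and local invariants can take together. Since $P_v=\gcd(I_v,g-1)$ (Lemma~\ref{localinv}), it is enough to record the local indices. The \emph{type} of the curve is the tuple
\[
 (g,P,I;\,I_1,\dots,I_r),
\]
where $I_1,\dots,I_r$ is the unordered list of the $I_v$ different from $1$, with one entry for each such place.

\begin{definition}\label{adm}
Given such a tuple of positive integers, with $r\geq 0$ and all $I_i>1$, put $P_i=\gcd(I_i,g-1)$, and call $i$ \emph{deficient} if $I_i\nmid g-1$. The tuple is \emph{admissible} if
\begin{enumerate}[(i)]
\item $P\mid I\mid 2g-2$, and $P_i\mid P$ and $I_i\mid I$ for all $i$;
\item every prime power $p^k>1$ dividing $I/P$ divides $I_i$ for at least two values of $i$; and
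\item if $P\mid g-1$, then the number of deficient $i$ is even.
\end{enumerate}
\end{definition}

Our main result says that there are no other relations.

\begin{theorem}\label{main}
A tuple $(g,P,I;I_1,\dots,I_r)$ is the type of a curve over a number field if and only if it is admissible. More precisely, let the tuple be admissible, put $s=P/\lcm(P_1,\dots,P_r)$, and let $K$ be any number field.
\begin{enumerate}[(a)]
\item The tuple occurs over an extension of $K$ of degree at most $8I^5$ which depends only on $K$ and $I$.
\item It occurs over $K$ if $s=1$, or if $g\geq 2$ and $(s-1)I\mid 2g-2$.
\item It occurs over $K$ if $g\geq c_0I^2\log 2I$, where $c_0$ is an absolute constant.
\end{enumerate}
If $r=0$, then in each case the curve can be chosen to have points over every completion.
\end{theorem}

Two special cases are worth stating. The first removes both restrictions from Theorem~\ref{sharif}.

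\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item Over every number field, every admissible triple is realized by a curve which has local index $1$ at all but at most two places.
\item If $g\geq 2$ and $I\mid 2g-2$, then over some number field there is an everywhere locally soluble curve of genus $g$ with period and index $I$. In particular, $\mathbf{Pic}^1$ can have order $2g-2$ in the Shafarevich-Tate group of the Jacobian.
\end{enumerate}
\end{corollary}

Several parts of this picture were known. Condition (iii) is due to Poonen and Stoll \cite{PS99}. Condition (ii) extends the results of Cassels and Olson that $I=P$ when $g=1$ and $r\leq 1$; see \cite[\S1.3]{CS10}. In genus $1$, Clark and Sharif \cite{CS10} realized every admissible triple with $r\leq 2$ over a suitable number field, and Sharif \cite{sha12} realized every admissible triple over every number field. In higher genus, Clark \cite[Theorem 3]{cla07} obtained every index dividing $g-1$ over every number field. The purely local problem was solved in \cite{sha07}. Everywhere locally soluble curves of index $2$ are found in \cite{BGW17} and \cite{BC26}.

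Theorem~\ref{main} does not settle everything over a fixed field. The places carrying the $I_i$ are chosen in the proof, and for given $K$ and $I$ some types are left open in finitely many genera. Removing the extension from (a) altogether would be difficult. A curve over $\Q$ with $g=1$, $P=I=p$ and $r=0$ is an element of order $p$ in the Shafarevich-Tate group of an elliptic curve over $\Q$, and it is an open question whether one exists for every prime $p$ \cite{SW21}.

\section{Outline of proof}

As in \cite{sha15}, our curves will be covers $Y$ of a genus $1$ curve $X$. We first construct $X$ with control over all its invariants. Then we choose covers of $X$ over finitely many completions so that the norm map on divisor classes has a prescribed image, and we approximate them by a global cover with points at all other places. The local norm groups determine the local indices of $Y$, and they also bound its period and index from below. Upper bounds usually come from the next lemma. When they do not, we produce a rational class on $Y$ from a rank $2$ bundle on $X$.

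\begin{lemma}[{\cite[Lemma 2.1]{sha15}}]\label{mapdiv}
If $C\to C'$ is a map of curves of degree $d$, then $P(C')\mid P(C)\mid dP(C')$ and $I(C')\mid I(C)\mid dI(C')$.
\end{lemma}

For a curve $C$ over a field $F$ of characteristic $0$, let $\sR(C)$ be the group of rational divisor classes. There is an exact sequence
\[
 0\to\Pic C\to\sR(C)\xrightarrow{\ \delta\ }\Br F,
\]
compatible with pullback and with field extension. The image of $\delta$ is killed by $I(C)$, and Riemann-Roch gives
\begin{equation}\label{RR}
 (\deg x+1-g)\,\delta(x)=0 .
\end{equation}
If $F$ is a completion of a number field, the image of $\delta$ has order exactly $I(C)$. For these facts see \cite{lic69}; the last is due to Roquette and Lichtenbaum for $p$-adic fields and to Witt for $\mathbb{R}$. The next lemma restates Lichtenbaum's local theorem in the form we need.

\begin{lemma}\label{localinv}
Let $C$ have genus $g$, period $P$ and index $I$ over a completion of a number field. Then $P=\gcd(I,g-1)$. The pairs $(\deg x,\inv\delta(x))$ with $x\in\sR(C)$ are exactly the $(d,a)\in P\Z\times\Q/\Z$ such that $Pa=d/I$ in $\Q/\Z$.
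\end{lemma}

\begin{proof}
Let $\sR^0$ be the degree $0$ part of $\sR=\sR(C)$. Since $\delta(\sR)/\delta(\sR^0)\cong P\Z/I\Z$, the group $\delta(\sR^0)$ has order $P$. Hence $P\mid g-1$ by \eqref{RR}. If $\deg x=P$, then $P\delta(x)$ has order $I/P$. By \eqref{RR} it equals $(g-1)\delta(x)$, which is killed by $2$ and vanishes if $I\mid g-1$. So $I=P$ if $I\mid g-1$, and $I=2P$ otherwise. In both cases $P\inv\delta(x)=P/I$, and the lemma follows.
\end{proof}

\begin{proposition}\label{necessary}
The type of a curve over a number field is admissible.
\end{proposition}

\begin{proof}
Condition (i) follows from Lemma~\ref{localinv}. If $x$ is a rational class of degree $P$, then $I/P$ divides the order of $\delta(x)$. The local invariants of $\delta(x)$ sum to zero, so the largest $p$-part of their orders is attained at least twice. The invariant at $v$ is killed by $I_v$, which proves (ii). Finally, let $x$ be a rational class of degree $g-1$. By Lemma~\ref{localinv},
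\[
 (g-1)\inv_v\delta(x)=\frac{g-1}{P_v}\cdot\frac{g-1}{I_v}.
\]
This is $1/2$ at the deficient places and $0$ elsewhere, and summing over $v$ gives (iii).
\end{proof}

To avoid creating unwanted local obstructions we use a standard form of the fibration method. When we apply it to a family with singular fibers, we mean the smooth locus of that family.

\begin{lemma}\label{fibration}
Let $\Sigma$ be a finite set of places of a number field $K$, and let $\sY\to\A^1_K$ be a smooth morphism of varieties all of whose fibers are geometrically integral. Suppose that $\sY(K_w)\neq\emptyset$ for all $w\notin\Sigma$, and that for infinitely many $w$ every fiber over $K_w\setminus\sO_w$ has a $K_w$-point. Then each nonempty open subset of $\prod_{v\in\Sigma}K_v$ contains the image of infinitely many $t\in K$ such that $\sY_t(K_w)\neq\emptyset$ for all $w\notin\Sigma$.
\end{lemma}

\begin{proof}
For almost all $w$, the Lang-Weil estimate and Hensel's lemma give a $K_w$-point on every fiber over $\sO_w$. In particular there is a place $w_0\notin\Sigma$ at which all fibers have points. At each of the finitely many remaining $w\notin\Sigma$, the image of $\sY(K_w)$ in $K_w$ is nonempty and open. Now apply strong approximation away from $w_0$.
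\end{proof}

\section{Genus 1 curves}

Fix a positive integer $I$ and put $N=2I$. For an elliptic curve $E$ over a number field $K$, let
\[
 K_N=K(E[N]),\qquad K^\sharp=K([N]^{-1}E(K)).
\]
Write $G_F$ for the absolute Galois group of a field $F$, and $\kappa_n\colon E(K)\to\Hp^1(K,E[n])$ for the Kummer map. If $n\mid N$, a class in $\Hp^1(K,E[n])$ restricts to a homomorphism on $G_{K_N}$, and the image of $\kappa_n$ vanishes on $G_{K^\sharp}$. Let $S$ consist of the archimedean places, those dividing $N$, and those of bad reduction. A place is \emph{good} if it lies outside $S$ and splits completely in $K_N$. At a good place, $E(K_v)/NE(K_v)\cong(\Z/N\Z)^2$.

\begin{definition}
The curve $E$ is \emph{suitable} if some $R\in E(K)$ does not lie in $2E(K_N)$. It is \emph{rich} if moreover, for each $n\mid I$, there are a class $\zeta$ in the $n$-Selmer group of $E$ and an element $\sigma\in G_{K^\sharp}$ such that $\zeta(\sigma)$ has order $n$.
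\end{definition}

\begin{lemma}\label{rich}
Every number field $K$ carries a suitable elliptic curve, and has an extension of degree at most $8I^5$ which carries a rich one.
\end{lemma}

\begin{proof}
Let $E_0$ be $y^2=x^3-x$. Choose distinct odd finite places $u_1,u_2$ unramified in $K(E_0[N])$, and $a\in K$ with $u_1(a)=u_2(a-1)=1$. Put $d=a^3-a$. The twist $E\colon y^2=x^3-d^2x$ has the point $R=(ad,d^2)$. Neither $a$ nor $ad$ is a square in $K(E_0[N])$, so $ad$ is not a square in $K(E_0[N],\sqrt d)\supset K_N$. Thus $R\notin 2E(K_N)$.

Now let $F=K(E_0[NI])$. Since $E_0$ has complex multiplication, $[F:K]\leq 2(NI)^2=8I^4$. By Dirichlet's theorem for ray classes, there are prime elements $\varpi_1,\varpi_2$ of $F$, prime to $N$, which are $NI$-th powers at all places of $S$ and such that $\varpi_2$ is a primitive root modulo $\varpi_1$. We claim that $E_0$ is rich over $L=F((\varpi_1\varpi_2)^{1/I})$. It is suitable because $L_N=L$ and $E_0(L)$ is finitely generated with nonzero $2$-torsion.

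In $L$ we have $(\varpi_1)=\mathfrak{p}^I$ for a prime $\mathfrak p$. Let $\sigma$ be a Frobenius element at $\mathfrak{p}$. The Kummer characters $G_L\to\mu_I$ of $\varpi_2$ and $\varpi_1^{-1}$ coincide, so this character is everywhere unramified. It is trivial at $S$, and its value at $\sigma$ has order $I$. Composing it with a map from $\mu_I$ onto a cyclic subgroup of order $n$ of $E_0[n]$ gives a Selmer class $\zeta$ with $\zeta(\sigma)$ of order $n$. Finally, for $x\in E_0(L)$ the homomorphism $\kappa_{NI}(x)$ is unramified outside $S$. Artin reciprocity for the element $\varpi_1$ gives $I\kappa_{NI}(x)(\sigma)=0$, that is, $\kappa_N(x)(\sigma)=0$. So $\sigma$ fixes $L^\sharp$.
\end{proof}

The goal of this section is the following. The idea of controlling the index through places where $E(K)$ becomes divisible is taken from \cite{CS10,sha12}.

\begin{proposition}\label{genus1}
Let $n\mid I$, and let $m_1,\dots,m_r$ be divisors of $n$ with least common multiple $m$. Let $b=(b_i)\in(\Q/\Z)^r$ satisfy $m_ib_i=0$ and $\sum b_i=0$. Let $E/K$ be suitable, and rich if $m\neq n$. Then there are a torsor $X$ under $E$, a class $\ell\in\sR(X)$ of degree $n$, and distinct good places $v_1,\dots,v_r$ with arbitrarily large residue fields, such that
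\begin{enumerate}[(a)]
\item $X$ has index $m_i$ at $v_i$ and has points at all other places, and $\inv_{v_i}\delta(\ell)=b_i$;
\item $E(K)\subset NE(K_{v_i})$ for all $i$;
\item $P(X)=n$, and $I(X)/n$ is the order of $b$; and
\item for infinitely many good places $w$, we have $E(K)\subset NE(K_w)$, and there is an $x\in X(K_w)$ such that $\ell-nx$ has order $N$ in $E(K_w)/NE(K_w)$.
\end{enumerate}
If $n/m$ is odd, there is also an \emph{odd variant}, in which $N$ in (b) and the order of $b$ in (c) are replaced by their odd parts.
\end{proposition}

\begin{proof}
Put $V=E[n]$. The group $\Hp^1(K,V)$ classifies pairs $(X,\ell)$ with $\deg\ell=n$, and O'Neil's obstruction map is $\Delta(X,\ell)=\delta(\ell)$; see \cite{one02} and \cite[\S2.1]{CS10}.

Fix a primitive $N$th root of unity $\omega$. Given a good place $v$ and an extension of it to $\Kb$, choose a Frobenius element $\phi_v$, and an inertia element $\tau_v$ which multiplies the $N$th roots of a uniformizer by $\omega$. Evaluation at $\phi_v$ and $\tau_v$ identifies $\Hp^1(K_v,V)$ with $V^2$. The Kummer image consists of the unramified classes, so the torsor defined by $\xi$ has local period and index equal to the order of $\xi(\tau_v)$. Since $E[2n]$ is rational over $K_N$, the map $\Delta$ is a Hilbert symbol over that field \cite[\S2.5]{CS10}. As $\mu_{2n}\subset K_v$, the formula for the tame symbol gives
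\begin{equation}\label{tame}
 \inv_v\Delta(\xi)=\langle\xi(\tau_v),\xi(\phi_v)\rangle .
\end{equation}
Here $\langle\ ,\ \rangle\colon V\times V\to\frac1n\Z/\Z$ is a logarithm of the Weil pairing, independent of $v$. Likewise, up to a sign independent of $v$, the local duality pairing is
\begin{equation}\label{duality}
 (\xi,\eta)\mapsto\langle\xi(\tau_v),\eta(\phi_v)\rangle-\langle\xi(\phi_v),\eta(\tau_v)\rangle .
\end{equation}
The same formula applies to the dual modules $E[m_i]$ and $V/m_iV$.

\emph{Step 1: parameters.} We choose a Selmer class $\zeta\in\Hp^1(K,V)$, an element $\sigma\in G_{K_N}$, points $t_i\in V$ of order $m_i$, and integers $\epsilon_i$ and $k_{ij}=k_{ji}$, such that
\begin{equation}\label{param}
 \sum_i\epsilon_it_i=0,\qquad \Bigl\langle t_i,\ \epsilon_i\zeta(\sigma)+\sum_{j\neq i}k_{ij}t_j\Bigr\rangle=b_i .
\end{equation}
Only the action of $\sigma$ on abelian extensions of $K_N$ of exponent $N$ will matter. So we may choose the $p$-primary components of all these data one prime at a time. If $p\nmid n$ they are trivial. Otherwise let $Q_1,Q_2$ denote a basis of the $p$-primary part of $V$.

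If $p\nmid n/m$, take $\zeta=0$, $\sigma=1$ and $\epsilon_i=0$. Choose $j$ such that $m_j$ has the same $p$-part as $n$. Put $t_j=Q_1$, and let the other $t_i$ be multiples of $Q_2$ of the required orders. For $i\neq j$ solve $k_{ij}\langle t_i,Q_1\rangle=b_i$, and let the coefficients not involving $j$ be zero. The equation for $j$ follows from $\sum b_i=0$.

If $p\mid n/m$, take the $\zeta$ and $\sigma$ given by richness, and let $Q_1=\zeta(\sigma)$. Let all $t_i$ be multiples of $Q_2$, put $k_{ij}=0$, and solve $\epsilon_i\langle t_i,Q_1\rangle=b_i$. Then $\sum\epsilon_it_i=0$ because $\sum b_i=0$.

In the odd variant we treat $p=2$ by the second recipe instead of the first, using the $2$-primary component of $\kappa_n(R)$ for $\zeta$. It takes a value of full order at some $\sigma\in G_{K_N}$ because $R\notin2E(K_N)$.

\emph{Step 2: places and classes.} For a finite set $T\supset S$, let $\Omega_T$ be the maximal abelian extension of $K_N$ of exponent $N$ unramified outside $T$. It is finite and Galois over $K$, and contains $K^\sharp$. We write $\phi_i,\tau_i$ for $\phi_{v_i},\tau_{v_i}$. By Chebotarev's theorem, choose an auxiliary good place $v_0$ with $\phi_0=\sigma$ on $\Omega_S$. Then for $i=1,\dots,r$ put $T_i=S\cup\{v_0,\dots,v_{i-1}\}$, and choose a good place $v_i\notin T_i$ with large residue field such that
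\begin{equation}\label{frob}
 \phi_i=\phi_0^{\epsilon_i}\prod_{1\leq j<i}\tau_j^{k_{ij}}\quad\text{on }\Omega_{T_i}.
\end{equation}
We claim that there is a class $\xi_i\in\Hp^1(K,E[m_i])$, trivial at $S$ and unramified outside $\{v_0,v_i\}$, with
\[
 \xi_i(\tau_i)=t_i,\quad \xi_i(\tau_0)=-\epsilon_it_i,\quad\xi_i(\phi_0)=0,\quad\xi_i(\phi_j)=k_{ij}t_i\quad(1\leq j<i).
\]
The value $\xi_i(\phi_i)$ is left free. So by Poitou-Tate duality \cite[I.4.10]{mil06}, it suffices that these local data be orthogonal to every $\eta\in\Hp^1(K,V/m_iV)$ unramified outside $T_i$. By \eqref{duality} the sum of the local pairings is
\[
 \Bigl\langle t_i,\ \eta(\phi_i)-\epsilon_i\eta(\phi_0)-\sum_{1\leq j<i}k_{ij}\eta(\tau_j)\Bigr\rangle,
\]
which vanishes by \eqref{frob}. This proves the claim.

View $\xi_i$ in $\Hp^1(K,V)$. Applying \eqref{frob} to $v_j$ shows that $\xi_i(\phi_j)=k_{ij}t_i$ for $j>i$ as well. The class $\Delta(\xi_i)$ vanishes outside $\{v_0,v_i\}$, where the torsor has points, and it vanishes at $v_0$ by \eqref{tame}. By reciprocity it vanishes at $v_i$, so $\langle t_i,\xi_i(\phi_i)\rangle=0$.

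\emph{Step 3: verification.} Let $(X,\ell)$ be given by $\xi=\zeta+\sum\xi_i$. Then $\xi(\tau_0)=0$, $\xi(\tau_i)=t_i$, and
\[
 \xi(\phi_i)=\epsilon_i\zeta(\sigma)+\sum_{j\neq i}k_{ij}t_j+\xi_i(\phi_i).
\]
With \eqref{tame} and \eqref{param}, this gives (a). On $K^\sharp$ we have $\phi_i=\sigma^{\epsilon_i}$. This is trivial, or of $2$-power order in the odd variant, which gives (b).

The restriction of $\xi$ to $G_{K^\sharp}$ has order $n$. For the primes $p\nmid n/m$ this is seen on the $\tau_i$, and for $p\mid n/m$ it follows from $m\xi=m\zeta$. Since Kummer classes vanish on $G_{K^\sharp}$, we get $P(X)=n$, and so $\sR(X)=\Z\ell\oplus E(K)$. By (a) and (b), $\delta(E(K))=0$, so $I(X)/n$ is the order of $\delta(\ell)$. In the odd variant this argument computes the odd part of $I(X)/n$. There, removing from $\xi$ the $2$-primary component of $\zeta$ does not change $X$, and by \eqref{tame} it gives a class of degree $n$ whose obstruction has odd order. So $I(X)/n$ is odd. This proves (c).

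Finally, infinitely many $w$ split completely in $K^\sharp$ and have $\xi(\phi_w)$ of order $n$. For $x\in X(K_w)$, the localization of $\xi$ is $\pm\kappa_n(\ell-nx)$, so $\ell-nx\notin pE(K_w)$ for all primes $p\mid n$. Translating $x$, we can arrange the same for the other primes dividing $N$. This proves (d).
\end{proof}

\section{Covers of genus 1 curves}

Let $X$ be a genus $1$ curve, $M\in\Pic X$ a line bundle of positive degree, and $q\geq2$. We write line bundles additively. If $f\in\Hp^0(qM)$ has reduced divisor, the equation $y^q=f$ defines a cover $\pi\colon Y_f\to X$ with
\begin{equation}\label{hurwitz}
 2g(Y_f)-2=q(q-1)\deg M .
\end{equation}
Let $\Nm$ be the norm map on divisor classes. It preserves degrees, so $\Nm\Pic Y_f$ determines the index of $Y_f$. We begin by showing that this group can be prescribed locally.

\begin{lemma}\label{localcover}
Let $v$ be a good place whose residue field $k$ is large in terms of $q\deg M$. Let $X$ be a torsor under $E$ over $K_v$, and suppose that $q$ and $I(X)$ divide $N$. For every character $\psi\colon\Pic X\to\frac1q\Z/\Z$ there is a nonempty open set of $f\in\Hp^0(qM)$ for which $\Nm\Pic Y_f=\ker\psi$. If $\ker\psi$ contains a class of degree $1$, these $Y_f$ have $K_v$-points.
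\end{lemma}

\begin{proof}
We may represent $X$ by a homomorphism $G_{K_v}\to E[N]$ which kills $\phi_v$. It cuts out a totally ramified cyclic extension. Base change the smooth model of $E$ to the integers of this extension, and divide by the twisted Galois action, which is free. The result is a regular model $\sX$ of $X$ whose reduced special fiber $\Gamma$ is a smooth genus $1$ curve.

Restriction $\Pic\sX\to\Pic\Gamma$ is surjective, and its kernel is a pro-$p$ group with $p=\operatorname{char}k\nmid q$. So $\psi$ induces a character of $\Pic\Gamma$. By class field theory, its kernel is the norm group of a $\mu_q$-torsor $\Gamma'\to\Gamma$, possibly disconnected. This torsor lifts to $\sX$, where it is given by $z^q=u$ for a line bundle $\eta$ and a nowhere vanishing section $u$ of $q\eta$.

Extend $M$ to $\sX$. For a line bundle of positive degree on $\Gamma$, sections lift from $\Gamma$ to $\sX$, because $\Gamma^2=0$ and so $\Hp^1$ vanishes on each infinitesimal layer. Hence we can choose $\theta\in\Hp^0(\sX,M-\eta)$ with $\theta|_\Gamma\neq0$. The bundle $qM-\Gamma$ has degree at least $2$ on $\Gamma$, and $k$ is large. So there is a nonempty open set of $h\in\Hp^0(\sX,qM-\Gamma)$ which generate this bundle at all zeros of $\theta|_\Gamma$. We take those sections
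\[
 f=u\theta^q+h
\]
which have reduced divisor on $X$. Over the part of $\Gamma$ where $\theta\neq 0$, the model $y^q=f$ is \'etale over $\sX$, and $y=z\theta$ identifies it with $\Gamma'$.

Consider a closed point of $Y_f$. Let $v'$ be the normalized valuation of its field, $k'$ the residue field of $v'$, and $\bar x\in\Gamma(k')$ the reduction of its image. Its norm specializes to $j\,\bar x_*[\operatorname{Spec}k']$, where $j$ is the valuation at the point of a local equation of $\Gamma$. Trivialize all bundles near $\bar x$. If $u(\bar x)$ is a $q$th power in $k'$, then $\bar x$ lifts to $\Gamma'(k')$, so $\psi$ kills the norm. Otherwise $\theta(\bar x)=0$, and
\[
 j=v'(h)=v'(y^q-u\theta^q)=q\min(v'(y),v'(\theta)).
\]
Again $\psi$ kills the norm. Thus $\Nm\Pic Y_f\subset\ker\psi$.

Conversely, the closed points of $\Gamma'$ with $\theta\neq0$ generate $\Pic\Gamma'$, and each is cut out transversally by a horizontal divisor on the model of $Y_f$. Since $\Nm\Pic Y_f$ also contains $q\Pic X$, it contains $\ker\psi$.

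If $\ker\psi$ contains a class of degree $1$, then $\sX$ is smooth and the components of $\Gamma'$ are geometrically connected. By Hasse's bound they have $k$-points with $\theta\neq0$, and these lift to $Y_f(K_v)$.
\end{proof}

We now turn to global covers. Call $h\in\Hp^0(qM)$ \emph{indecomposable} if over $\Kb$ it is not a product of sections of $jM$ and $(q-j)M$ with $0<j<q$. Such products form a set of dimension less than $q\deg M$, so a general $h$ is indecomposable. For $q=2$ we also need the following remark.
\begin{itemize}
\item[$(*)$] Let $L_1+L_2=2M$, where $L_1,L_2$ have positive degree and $L_1\neq M$. For general $A\in|L_1|$ and $B\in|L_2|$, a section with divisor $A+B$ is indecomposable.
\end{itemize}
Indeed, none of $0,A,B,A+B$ lies in $|M|$. The other subdivisors form finitely many irreducible families, finite over $|L_1|\times|L_2|$, and on each family the divisor class is nonconstant.

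\begin{lemma}\label{pencil}
Let $X/K$ have points at all places outside a finite set $\Sigma$. Let $h\in\Hp^0(qM)$ be indecomposable, let $c,\theta\in\Hp^0(M)$ with $\theta\neq0$, and let $d\in K^*$. Suppose that $d=1$, or that $q=2$ and the conic $y^2-dz^2=h$ has a point over $K_w(X)$ for all $w\notin\Sigma$. Then Lemma~\ref{fibration} applies to the family
\[
 y^q=h+d(c+t\theta)^q .
\]
\end{lemma}

\begin{proof}
If a geometric fiber were not integral, the right side would be the $p$th power of a section of $(q/p)M$ for some prime $p\mid q$. Then $h$ would be a difference of two such powers, and so decomposable.

Let $w\notin\Sigma$. If $d$ is a $q$th power in $K_w$, any $x\in X(K_w)$ with $\theta(x)\neq0$ lifts to the fiber for all large $t$. For almost all such $w$ we can take $\theta(x)$ to be a unit, and then every $t\notin\sO_w$ is large enough. If $d$ is not a $q$th power in $K_w$, the total space is birational to $X\times\mathbb{P}^1$ over $K_w$, so its $K_w$-points are Zariski dense.
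\end{proof}

From now on, the residue fields in Proposition~\ref{genus1} are taken large enough for Lemma~\ref{localcover}. This is possible because $q$ and $\deg M$ will always be known in advance.

\begin{proposition}\label{cyclic}
Let $(X,\ell)$ be given by Proposition~\ref{genus1} or its odd variant, and suppose $qn\mid N$. Let $D\subset\{1,\dots,r\}$ be a subset, which is empty unless $q$ is even and $I(X)/n$ is odd. Then there is a cover $Y=Y_f$ over $K$ with period $qP(X)$ and index $qI(X)$, whose index at $v_i$ is $2m_i$ for $i\in D$ and $m_i$ for $i\notin D$, and which has points at all other places. Its branch locus can be chosen to avoid any given finite set.
\end{proposition}

\begin{proof}
Write $\sR(X_{v_i})=E(K_{v_i})\oplus\Z x_i$, with $x_i\in\Pic X_{v_i}$ of degree $m_i$. The character $\inv\delta$ is killed by $m_i$, and $qm_i\mid N$. So there is a character $\psi_i$ of $\sR(X_{v_i})$ with
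\begin{equation}\label{root}
 q\psi_i=\inv\delta,\qquad \psi_i(x_i)=0,\qquad N\psi_i=0 .
\end{equation}
If $I(X)/n$ is odd, replace $\psi_i$ by its component of odd order. If $i\in D$, add to it the character $\deg/2m_i$. In all cases $q\psi_i$ vanishes on $\Pic X_{v_i}$. By Proposition~\ref{genus1}, $\psi_i$ kills $E(K)$, and the tuple $(q\psi_i(\ell))_i$ has order $I(X)/n$. The least positive degree in $\ker\psi_i\cap\Pic X_{v_i}$ is $2m_i$ if $i\in D$, and $m_i$ otherwise.

Take one more place $w$, with large residue field, and a point $x$ as in Proposition~\ref{genus1}(d). Choose $\psi_w\colon\Pic X_w\to\frac1q\Z/\Z$ with $\psi_w(x)=0$ and $\psi_w(\ell)$ of order $q$. It also kills $E(K)$.

Lemma~\ref{localcover} gives an open set of sections at each place of $\Sigma=\{v_1,\dots,v_r,w\}$. By weak approximation, choose an indecomposable $h$ in all of them which does not vanish on the given finite set. Lemma~\ref{pencil}, with $t$ small at $\Sigma$, gives an $f=h+(t\theta)^q$ in the same open sets such that $Y=Y_f$ has points outside $\Sigma$. Discarding finitely many $t$ takes care of the branch locus. The local assertions follow.

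Let $z\in\sR(Y)$, and write $\Nm z=j\ell+x_0$ with $x_0\in E(K)$. Since $Y(K_w)\neq\emptyset$, we have $z\in\Pic Y_w$. Hence $j\psi_w(\ell)=0$, so $q\mid j$. If $z\in\Pic Y$, then also $(j/q)\cdot q\psi_i(\ell)=0$ for all $i$, so $I(X)/n$ divides $j/q$. Thus $qP(X)\mid P(Y)$ and $qI(X)\mid I(Y)$, and Lemma~\ref{mapdiv} gives equality.
\end{proof}

The next proposition produces double covers whose period does not increase.

\begin{proposition}\label{double}
Let $q=2$, and let $X/K$ have points outside a finite set $\Sigma$ of finite places. Let $\ell\in\sR(X)$ satisfy $\deg\ell\equiv\deg M\pmod 2$. Suppose that for each $v\in\Sigma$ we are given a cover $Y_{f_v}$ over $K_v$ and a class $z_v\in\sR(Y_{f_v})$ of norm $\ell$, and that
\[
 \sum_{v\in\Sigma}\inv\delta(z_v)=0 .
\]
Then there are sections $f$ over $K$, arbitrarily close to the $f_v$, such that $Y_f$ has points outside $\Sigma$ and has a rational class of norm $\ell$.
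\end{proposition}

\begin{proof}
We use the spectral correspondence \cite{BNR89}. A line bundle $z$ on $Y_f$ is equivalent to the rank $2$ bundle $\pi_*z$ together with the action of $y$, which is an $M$-valued endomorphism with trace $0$ and square $f$. Moreover $\det\pi_*z=\Nm z-M$.

\emph{A parameter space.} Let $Z$ be the component of the Picard scheme of $X$ of degree $(\deg\ell-\deg M)/2$, and put $x'=\ell-M-x$ for $x\in Z$. The quotient $Q$ of $Z$ by $x\mapsto x'$ has genus $0$. Consider tuples $(x,A,B,h,c)$ with
\[
 x\neq x',\quad A\in|M+x-x'|,\quad B\in|M-x+x'|,\quad c\in\Hp^0(M),
\]
and with $h\in\Hp^0(2M)$ a section with divisor $A+B$. Let $W$ be the quotient of this variety by the free involution $(x,A,B,h,c)\mapsto(x',B,A,h,-c)$. It is smooth over $Q$.

Given a tuple, put $f=h+c^2$, and factor $h=ab$ with $\dv a=A$ and $\dv b=B$. Let $W^\circ\subset W$ be the open set where $\dv f$ is reduced. There the matrix
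\begin{equation}\label{matrix}
 \begin{pmatrix}c&a\\ b&-c\end{pmatrix}\quad\text{acting on }x\oplus x'
\end{equation}
defines a class $z$ on $Y_f$ of norm $\ell$, which is unchanged by the involution. Explicitly, $z$ is $\pi^*x'$ plus the lift of $A$ on which $y=c$. Thus $z$ is a section of the relative Picard scheme over $W^\circ$. In particular $\delta(z)$ comes from a class in $\Br W^\circ$, so it is locally constant on $W^\circ(K_v)$.

\emph{Local points.} Fix $v\in\Sigma$. The classes of norm $\ell$ on $Y_{f_v}$ form a torsor under $\ker\Nm$, which is connected because the double cover is ramified. Those $z$ for which $\pi_*z$ is semistable with distinct Jordan-H\"older factors form an open subset. They are exactly those for which $\pi_*z\cong x\oplus x'$ with $x\in Z$ and $x\neq x'$. This subset is nonempty: divide the zeros of $f_v$ into halves $A,B$ with $A\notin|M|$, solve $x-x'=A-M$, and take $c=0$. Since $\delta$ is locally constant, we may move $z_v$ slightly and assume that it lies in this subset. The decomposition of $\pi_*z_v$ is then unique up to order, so $(f_v,z_v)$ comes from a point of $W^\circ(K_v)$.

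\emph{A global point.} It follows that $Q$ has points at $\Sigma$. It has points elsewhere because $X$ does, so $Q\cong\mathbb{P}^1$. By weak approximation and smoothness, there is a point of $Q(K)$ whose fiber $W'$ in $W$ has $K_v$-points close to the given ones. Its preimage $\{x,x'\}$ in $Z$ is the spectrum of a quadratic \'etale algebra $K_1=K[\sqrt d]$.

The variety $W'$ is the product of the vector space $\sqrt d\,\Hp^0(M)$ and a $\mathbb{G}_m$-torsor over the Weil restriction from $K_1$ of the Severi-Brauer variety $|M+x-x'|$. This Severi-Brauer variety has points above $\Sigma$ because $W'$ does, and elsewhere because $X$ does. So it is a projective space, and $W'$ is smooth and rational. By weak approximation and $(*)$, we find a $K$-point of $W'$ close to the local points and with $h$ indecomposable. It gives $f=h+dc_1^2$ with $c_1\in\Hp^0(M)$, and a class $z\in\sR(Y_f)$ with $\delta(z)_v=\delta(z_v)$ for all $v\in\Sigma$.

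\emph{The other places.} Trivialize $M$ generically. The endomorphism algebra of the generic fiber of $\pi_*z$ descends to a quaternion algebra over $K(X)$ of class $\pm\delta(z)$. The Galois group permutes the two summands in \eqref{matrix} as it permutes $\pm\sqrt d$, so this algebra contains $\operatorname{diag}(\sqrt d,-\sqrt d)$. It contains the matrix \eqref{matrix}, and hence also its off-diagonal part. These two elements anticommute and have squares $d$ and $h$. Therefore
\[
 \delta(z)=(d,h)\quad\text{in }\Br K(X).
\]
Let $\alpha\in\Br K$ equal $\delta(z_v)$ at each $v\in\Sigma$ and be trivial elsewhere; it exists by hypothesis. The class $\delta(z)-\alpha$ is trivial at $\Sigma$. At $w\notin\Sigma$ it is split by $K_1$, by the last formula and because $X(K_w)\neq\emptyset$. So $\delta(z)-\alpha=(d,\lambda)$ for some $\lambda\in K^*$ which is a local norm from $K_1$ at $\Sigma$. Multiplying $\lambda$ by a global norm, we may assume that it is close to $1$ at $\Sigma$.

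Now $(d,\lambda h)=\alpha$ in $\Br K(X)$, and this class is trivial over $K_w(X)$ for all $w\notin\Sigma$. Lemma~\ref{pencil} gives a section $\lambda h+d(c_1+t\theta)^2$, with $t$ small at $\Sigma$, whose cover has points outside $\Sigma$. This section still comes from a $K$-point of $W'\cap W^\circ$, so its cover has a rational class of norm $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Admissibility is necessary by Proposition~\ref{necessary}. Fix an admissible tuple, and put $m=\lcm(P_i)$, $s=P/m$, $e=I/P$ and $N=2I$. Call the tuple \emph{exceptional} if $P\mid g-1$ and some $i$ is deficient. We first choose $a=(a_i)\in(\Q/\Z)^r$ with
\begin{equation}\label{ai}
 \sum a_i=0,\qquad P_ia_i=P/I_i\quad\text{in }\Q/\Z .
\end{equation}

Suppose the tuple is not exceptional. Then either $I_i=P_i$ for all $i$, or $P$ has the same $2$-part as $2g-2$, in which case $e$ is odd. Either way $I_i\mid P$ for all $i$, and each prime power $p^k$ exactly dividing $e$ divides two of the $P_i$. Let the $p$-primary component of $a$ be $1/p^k$ and $-1/p^k$ at two such indices, one of which has maximal $p$-part, and zero elsewhere. Then $a$ has order $e$.

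Suppose the tuple is exceptional, and let $2^\nu$ be the $2$-part of $g-1$. Then $P$ and the deficient $P_i$ have $2$-part $2^\nu$, while $I$ has $2$-part $2^{\nu+1}$. So $s$ and $e/2$ are odd. Choose the odd components of $a$ as before. Let its $2$-primary component be $\pm1/2^{\nu+1}$ at the deficient indices and zero elsewhere, using each sign equally often, as Definition~\ref{adm}(iii) allows. Then \eqref{ai} holds, and the odd part of the order of $a$ is $e/2$.

By Lemma~\ref{rich}, part (a) and the case $s=1$ of (b) follow once we show:
\begin{quote}
\emph{The tuple occurs over $K$ if there is a suitable curve $E/K$ which is rich when $s>1$.}
\end{quote}
We always apply Proposition~\ref{genus1} with $m_i=P_i$. If $g=1$, taking $n=P$ and $b=a$ gives the required curve. For $g\geq2$ there are three cases. In each we will have $I(X)\mid g-1$, and we take $M$ of degree $g-1$, so that the double covers $Y_f$ have genus $g$.

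\paragraph{Case i: $s$ even.}
Take $n=P/2$ and $b=a$, so that $X$ has period $P/2$ and index $I/2$. Apply Proposition~\ref{cyclic} with $q=2$ and with $D$ the set of deficient indices. This is allowed because the tuple is not exceptional, so $e$ is odd if $D\neq\emptyset$.

\paragraph{Case ii: $s$ and $e$ odd.}
Here $I$ has the same $2$-part as $m$, so $I\mid g-1$ and $I_i=P_i$. Take $n=P$ and $b=a$. Then $X$ has the required period, index and local indices. Since $\Pic^0X=E(K)\neq0$, there is a line bundle $L_1\neq M$ of degree $I$. By $(*)$ there is an indecomposable $h\in\Hp^0(2M)$ vanishing on a rational divisor $A\in|L_1|$. Choose $\theta\in\Hp^0(M)$ with no zero in common with $h$; if $\deg M=1$, indecomposability guarantees this. Then $f=h+t^2\theta^2$ has reduced divisor for almost all $t$.

At each $v_i$, fix a divisor of degree $I_i$ on $X_{v_i}$ disjoint from $\dv\theta$. All its points split in $Y_f$ when $t$ is large at $v_i$. By Lemma~\ref{pencil} we can choose such a $t$ so that $Y=Y_f$ has points at all other places. Thus $Y$ has the required local indices. The divisor $A$ lifts to $Y$ by $y=t\theta$, so $I(Y)=I$. Finally $P\mid P(Y)\mid\gcd(2P,I)=P$.

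\paragraph{Case iii: $s$ odd and $e$ even.}
Here $P\mid g-1$, so there are deficient indices exactly when the tuple is exceptional. Take $n=P$ and $b=2a$, using the odd variant if the tuple is exceptional. In both situations $X$ has period $P$ and index $I/2$. Also $P\equiv g-1\pmod2$. For in the exceptional situation the two numbers have the same $2$-part, and otherwise both are even by Definition~\ref{adm}(ii).

At each $v_i$ we now construct a double cover of index $I_i$ with a rational class $z_i$ such that $\Nm z_i=\ell$ and $\inv\delta(z_i)=a_i$. If the tuple is not exceptional, we single out an index $j$ such that $P/P_j$ is odd and the order of $a_j$ has the same $2$-part as $e$. It exists by our choice of $a$.

For every index not singled out, apply Lemma~\ref{localcover} with $\psi_i=\deg/I_i$. The cover has index $I_i$. By Lemma~\ref{localinv} and \eqref{ai}, it has a rational class $z$ of degree $P$ with invariant $a_i$. Since $\pi^*\Nm z$ is the sum of $z$ and its conjugate under the covering involution, $\delta(\Nm z)=2\delta(z)=\delta(\ell)$. So $\ell-\Nm z$ lies in $\Pic^0X_{v_i}\subset\ker\psi_i$, and is the norm of a line bundle. Adding this line bundle to $z$ gives $z_i$.

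At $v_j$, choose a character $\psi_j$ of $\sR(X_{v_j})$ with $2\psi_j=\inv\delta$, as in \eqref{root}. Adding $\deg/2P_j$ if necessary, we have $\psi_j(\ell)=a_j$. Apply Lemma~\ref{localcover} to its restriction to $\Pic X_{v_j}$. On $E(K_{v_j})$ the character $\inv\delta$ has even order $P_j$, so $\psi_j$ takes the value $1/2$ there, necessarily on a line bundle. Hence $\ker\psi_j$ contains a line bundle of degree $P_j$, and the cover has index $P_j=I_j$. Choose $x\in E(K_{v_j})$ with $\inv\delta(x)=a_j$. Then $\ell-2x$ is a line bundle killed by $\psi_j$, so it is the norm of a line bundle $z$. Put $z_j=z+\pi^*x$.

Since $\sum a_i=0$, Proposition~\ref{double} gives a global cover $Y$ with these local norm groups, with points at all other places, and with a rational class of degree $P$. By Lemma~\ref{mapdiv}, $P(Y)=P$ and $I(Y)$ is $I/2$ or $I$. In the exceptional situation a deficient $I_i$ does not divide $I/2$, so $I(Y)=I$. Otherwise, let $z\in\Pic Y$ and write $\Nm z=k\ell+x_0$ with $x_0\in E(K)$. The character $\psi_j$ kills both $\Nm z$ and $E(K)$, so $ka_j=0$. Thus the $2$-part of $e$ divides $k$, and again $I(Y)=I$.

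\paragraph{The rest of part (b).}
Suppose $s\geq2$, $g\geq 2$ and $(s-1)I\mid2g-2$. If $s$ is odd, then $I\mid g-1$ and no index is deficient. So the tuple is not exceptional, whatever the parity of $s$. Take $n=m$ and $b=a$, which requires only a suitable curve. Then $X$ has period $P/s$ and index $I/s$, so it has a line bundle $M$ of degree $(2g-2)/(s(s-1))$. Apply Proposition~\ref{cyclic} with $q=s$ and with $D$ the set of deficient indices. By \eqref{hurwitz} the cover has genus $g$.

\medskip
All the curves constructed so far have points at every place other than the $v_i$. For part (c) we need a way to raise the genus.

\begin{lemma}\label{raise}
Let $C/K$ have genus $g_0$ and index $I$. Let $g\equiv g_0\pmod I$, let $\rho$ be a prime not dividing $2g-2$, and suppose $g\geq7\rho g_0+2\rho^2I$. Then there is a curve of genus $g$ over $K$ with the same period, index and local indices as $C$. If $C$ is everywhere locally soluble, the new curve can be chosen to be so too.
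\end{lemma}

\begin{proof}
Since $\rho$ is odd and $I\mid2g_0-2$, there are multiples $j,k$ of $I$ with
\[
 g-1=\rho(g_0-1)+(\rho-1)k-j,\qquad 2g_0\leq j<2g_0+\rho I .
\]
The bound on $g$ gives $k-2j\geq2g_0$. By Bertini's theorem there is a function $u\in K(C)$ with divisor $2D+D'-D''$, where $D,D',D''$ are effective with reduced sum, $\deg D=j$ and $\deg D''=k$. Consider the covers of $C$ given by
\[
 y^\rho-t^{\rho-2}y^2=u .
\]
Each is totally ramified over $D''$, hence geometrically integral. For all but finitely many $t$, the function $u$ is unramified over the nonzero critical values of the left side. The normalized cover $Y$ then has ramification of degree $(\rho-1)k$ over $D''$, of degree $k-2j$ over $D'$, none over $D$, and of degree $(\rho-2)k$ elsewhere. So $Y$ has genus $g$.

All global and local periods and indices of $Y$ divide $2g-2$, and so are prime to $\rho$. By Lemma~\ref{mapdiv} they equal those of $C$. Finally, a local point of $C$ where $u$ is finite lifts for large $t$, with $y/t$ close to $1$. For almost all $w$ we can take $u$ integral at the point, and then any $t\notin\sO_w$ will do. So the last assertion follows from Lemma~\ref{fibration}.
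\end{proof}

\paragraph{Part (c).}
The least prime not dividing $2g-2$ is $O(\log g)$. By Lemma~\ref{raise}, it therefore suffices to realize $P$, $I$ and the $I_i$ over $K$ in some genus $g_0\leq I^2+1$ with $g_0\equiv g\pmod I$. Admissibility and the $P_i$ depend only on $g$ modulo $I$, and $g-1$ is congruent to $0$ or $I/2$. We may assume $s\geq2$.

If $I\mid g-1$, use (b) with $g_0-1=(s-1)I$. If $I\nmid g-1$ and $s$ is even, use (b) with $g_0-1=(s-1)I/2$.

There remains the case where $I\nmid g-1$ and $s$ is odd. Then $e$ is even, so $r>0$ and $P\mid g-1$. Put $g_1=1+I/(2s)$. We have $g_1\equiv g\pmod{I/s}$ and $I_i\mid 2m\mid I/s$, so the tuple $(g_1,m,I/s;I_1,\dots,I_r)$ is admissible. Apply Case iii to it, keeping $N=2I$; only a suitable curve is needed. We obtain a double cover $Y_1\to X$ of this type, where $X$ has period $m$ and index $I/(2s)=\deg M$. Proposition~\ref{cyclic}, with $q=s$, $D=\emptyset$ and the same $M$, gives a cover $Y_2\to X$ with period $P$, index $I/2$ and local indices $P_i$. We take its branch locus disjoint from that of $Y_1$.

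Let $Y=Y_1\times_XY_2$. It is smooth, and it is geometrically integral because $s$ is odd. By the Hurwitz formula its genus $g_0$ satisfies $g_0-1=sI/2$, so $g_0\equiv g\pmod I$. Lemma~\ref{mapdiv} gives
\[
 P\mid P(Y)\mid sm=P,\qquad I=\lcm(I/s,I/2)\mid I(Y)\mid s\cdot I/s=I .
\]
At $v_i$ the index of $Y$ is a multiple of $I_i$ which divides both $sI_i$ and $2P_i$, so it is $I_i$. At any other place it divides both $s$ and $2$, so it is $1$. This proves (c), and with it Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), let $(g,P,I)$ be admissible. If $I\mid P^2$, take $I_1=I_2=\gcd(P,g-1)$, omitting these entries if they equal $1$. Definition~\ref{adm}(ii) holds because $I/P$ divides $P$, and is odd when $P\nmid g-1$. If $I\nmid P^2$, then $P$ and $g-1$ are odd, and we take $I_1=I_2=2P$. In both cases the tuple is admissible with $s\leq2$, and $s=1$ if $g=1$. So Theorem~\ref{main}(b) applies. Part (b) is Theorem~\ref{main}(a) with $P=I$ and $r=0$.
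\end{proof}

\end{document}
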